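# Morse theory and finite encoding for sublevel filtrations with any number of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budney and Kaczynski described the sublevel bifiltration of a generic smooth map $M\to\mathbb R^2$ by cell attachments. We treat maps $M\to\mathbb R^k$ for every $k$ and every $\dim M$. For an open dense set of maps we determine the critical set of the filtration exactly, and show that outside codimension two a crossing attaches one cell of explicit dimension. We also show that the whole filtration, with all its inclusion maps, factors up to homotopy through a finite poset. In particular, generic smooth multiparameter persistent homology is tame in Miller's sense. The same factorization holds for every continuous o-minimal map on a compact set.

## 1. Introduction

Let $M$ be a closed smooth manifold of dimension $m\ge1$, let $k\ge2$, and let $f\in\mathcal F=C^\infty(M,\mathbb R^k)$. Order $\mathbb R^k$ coordinatewise. Write $a\ll b$ if $a_i<b_i$ for all $i$, and $a+t=(a_1+t,\dots,a_k+t)$ for $t\in\mathbb R$. Put
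$$M_a=\{f\le a\},\qquad U_a=\{f\ll a\}.$$

Following [BK], $a$ is *homotopy regular* if $M_b\hookrightarrow M_c$ is a homotopy equivalence for all $b\le c$ near $a$. Otherwise it is *homotopy critical*. Homology critical points are defined in the same way. We say that $Y\supset X$ is *obtained by attaching a $\mu$-cell* if the inclusion extends to a homotopy equivalence $X\cup e^\mu\to Y$.

### Known results

For $k=2$, Budney and Kaczynski [BK], building on Wan [W], showed that the critical points of a generic bifiltration are corner and tail points, and that the transitions are cell attachments. Closely related descriptions are due to Cerri, Ethier and Frosini [CEF], who introduced the extended Pareto grid, and to Assif and Baryshnikov [AB]. The survey [BL, §1.2.1] credits [AB, BK] with generic tameness for two parameters. These works use the fold and cusp classification of maps to the plane, which has no finite analogue for general $(m,k)$. The extension to $k>2$ is proposed in [BK, §4].

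For general $k$, Cerri and Frosini [CF] gave necessary conditions of Pareto type for discontinuities of persistent Betti numbers. The Morse theory of a single maximum of smooth functions is classical [JJT, APS].

Miller [M1] developed the theory of tame modules, meaning those pulled back from finite-dimensional modules over a finite poset. In [M2] he related tameness to constructible sheaves. He remarks there that tameness of the homology of a semialgebraic bifiltration "requires proof and might be subtle or even false in the subanalytic instead of semialgebraic context". Banerjee and Basu [BB] proved a different finiteness property, semialgebraic constructibility, for the homology of semialgebraic multifiltrations.

### New results

Let $S$ be the compact set of $\lambda\in[0,1]^k$ with $\sum\lambda_i=1$ and at most $m+1$ nonzero entries. A *critical triple* is a point $(x,\lambda,a)\in M\times S\times\mathbb R^k$ with
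$$\sum_i\lambda_i\,df_i(x)=0,\qquad f(x)\le a,\qquad \lambda_i(a_i-f_i(x))=0\ \text{ for all }i.$$
We then call $x$ an *$a$-critical point*. By Carathéodory's theorem, $x\in M_a$ is $a$-critical exactly when $0\in\operatorname{conv}\{df_i(x):f_i(x)=a_i\}$. Let $\Gamma\subset\mathbb R^k$ be the closed set of all $a$ that occur in critical triples. For $k=2$ this is the extended Pareto grid.

Let $I$ be the support of $\lambda$ and $f_I=(f_i)_{i\in I}$. The triple is *nondegenerate* if:

- **(N1)** $f_j(x)<a_j$ for all $j\notin I$;
- **(N2)** $df_I(x)$ has rank $|I|-1$, and the Hessian $H$ of $\sum\lambda_if_i$ at $x$ is nondegenerate on $\ker df_I(x)$.

Its *index* is the Morse index of $H$ on that kernel. A point $a\in\Gamma$ is *simple* if exactly one critical triple lies over it and that triple is nondegenerate.

A *triangulation* of a compact space $X$ is a homeomorphism $|K|\to X$ with $K$ a finite simplicial complex. Simplices are closed and are identified with their images. For continuous $f:X\to\mathbb R^k$, let $\pi(a)$ be the set of simplices that meet $X_a=\{f\le a\}$. Then $\pi$ is a monotone map onto a finite poset $P$, ordered by inclusion.

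We say that **$K$ encodes $f$** if there is a functor $\Theta$ from $P$ to the homotopy category of spaces such that $a\mapsto X_a$ is naturally isomorphic to $\Theta\circ\pi$ in that category. Thus the homotopy types *and the inclusion maps* depend only on which simplices are met.

**Theorem A.** *For every $M$ and $k$ there is an open dense set $\mathcal G\subset\mathcal F$ such that each $f\in\mathcal G$ has the following properties.*

1. *The homotopy critical set equals $\Gamma$. So does the homology critical set, for any nonzero coefficient group. The complement of $\Gamma$ has finitely many components.*
2. *The simple points form a smooth hypersurface that is open and dense in $\Gamma$. The rest of $\Gamma$ has Hausdorff dimension at most $k-2$. If $b\le c$ lie on opposite sides of $\Gamma$ near a simple point of index $\mu$, then $M_c$ is obtained from $M_b$ by attaching one $\mu$-cell.*
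3. *Some triangulation of $M$ encodes $f$.*

*The number of components in (1) and the number of simplices needed in (3) are locally bounded on $\mathcal G$.*

**Theorem B.** *Let $X$ be compact and $f:X\to\mathbb R^k$ continuous, both definable in an o-minimal expansion of the real field. Then some definable triangulation of $X$ encodes $f$.*

**Corollary C.** *In both theorems, sublevel homology over any field is tame. Hence, by Miller's syzygy theorem [M1], it has finite resolutions by upset modules and by downset modules.*

Parts (1) and (2) of Theorem A extend the main theorem of [BK] to all $k$, including $k>m$. Part (3) is global, and a single finite poset serves for every homotopy-invariant functor, such as integral homology or the cohomology ring. To my knowledge, even homological tameness of generic smooth maps was not known for $k\ge3$. Theorem B settles the point raised by Miller for continuous maps on compact spaces, in both the semialgebraic and subanalytic settings.

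The set $\mathcal G$ comes from a Baire argument and is not explicit, although the local statements in §2 have explicit hypotheses. The encoding is in the homotopy category; no strict equivalence of diagrams is claimed.

We use the following standard o-minimal facts [vdD, Cos]: dimension theory, uniform bounds on the number of components in definable families, triangulation compatible with finitely many definable subsets, triangulation of a continuous definable function on a compact set, and Hardt triviality.

## 2. Local Morse theory

In this section $f\in\mathcal F$ is arbitrary. The arguments adapt those for maximum functions [JJT, APS] and the second deformation lemma [Cor].

Fix a Riemannian metric and a point $a$. Put $g_i=f_i-a_i$ and $F=\max_i g_i$, so that $M_{a+t}=\{F\le t\}$. Call $i$ *active* at $x$ if $g_i(x)=F(x)$. Let $Z$ be the closed set of points where $0$ lies in the convex hull of the active differentials. Then $Z\cap\{F=t\}$ is the set of $(a+t)$-critical points.

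Convex separation and a partition of unity give a smooth vector field $v$ on $M\setminus Z$ with $dg_i(v)<0$ for every active $i$. After multiplying by a suitable positive function, we may assume that $|v|\le1$ and that $v$ extends smoothly by zero over $Z$. The right derivative of $F$ along the flow is the maximum of $dg_i(v)$ over the active $i$. So on each compact subset of $M\setminus Z$, the function $F$ decreases at a rate bounded away from zero.

**Lemma 2.1.** *Suppose that there are finitely many $a$-critical points and that $a+t\notin\Gamma$ for $0<t<\varepsilon$. Then $M_a$ is a deformation retract of $U_{a+\varepsilon}$, and of $M_{a+t}$ for $0<t<\varepsilon$.*

*Proof.* For $0<s\le\varepsilon$, let $r_s$ move each point of $U_{a+\varepsilon}$ along the flow until $F\le s$. Strict decrease makes $r_s(x)$ continuous in $(s,x)$, and $r_\varepsilon$ is the identity.

Let $n$ be the number of $a$-critical points and let $\rho>0$. On $\{0\le F\le\varepsilon/2\}$, outside the open $\rho$-balls about these points, $F$ decreases at rate at least some $c>0$. For $\eta\le\varepsilon/2$, a flow arc in $\{0<F\le\eta\}$ therefore has length at most $\eta/c$ outside the balls. Its diameter is at most $\eta/c+2n\rho$.

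Since $\rho$ is arbitrary, $r_s$ converges uniformly as $s\to0$ to a retraction onto $M_a$. The deformation never increases $F$, so it restricts to each $M_{a+t}$. ∎

**Lemma 2.2.** *Every $a\notin\Gamma$ is homotopy regular.*

*Proof.* Suppose the closed sup-norm ball of radius $4\delta$ about $a$ misses $\Gamma$. For $b\le c$ within $\delta$ of $a$, consider
$$M_b\subset M_c\subset M_{b+2\delta}\subset M_{c+2\delta}.$$
Both composites of two consecutive inclusions are homotopy equivalences by Lemma 2.1. So the middle inclusion has a left and a right homotopy inverse, and hence all three are equivalences. ∎

**Lemma 2.3.** *If $(x,\lambda,a)$ is nondegenerate, then $\Gamma$ contains a smooth hypersurface through $a$. If $a$ is simple of index $\mu$, then near $a$ this hypersurface is all of $\Gamma$ and consists of simple points. In that case, for $b\le c$ near $a$ and on opposite sides, $M_c$ is obtained from $M_b$ by attaching a $\mu$-cell.*

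*Proof.* **The hypersurface.** Let $I$ be the support of $\lambda$. For $b$ near $a$, consider the following equations in $(x',\lambda'_I,t)$:
$$\sum_{i\in I}\lambda'_i\,df_i(x')=0,\qquad\sum_{i\in I}\lambda'_i=1,\qquad f_i(x')+t=b_i\quad(i\in I).$$
A vector $(\xi,\eta,s)$ in the kernel of the linearization at $(x,\lambda,0)$ satisfies
$$H\xi+\sum\eta_i\,df_i=0,\qquad\sum\eta_i=0,\qquad df_i(\xi)+s=0\quad(i\in I).$$
Summing the last equations with weights $\lambda_i$ gives $s=0$. Thus $\xi\in\ker df_I$, and $H\xi$ vanishes on this kernel, so $\xi=0$. By the rank condition $\eta$ is a multiple of $\lambda$, so $\eta=0$.

The implicit function theorem gives a unique local solution $(x(b),\lambda(b),\phi(b))$. It satisfies $\phi(b+t)=\phi(b)+t$ and $d\phi=\sum_{i\in I}\lambda_i(b)\,db_i$. When $\phi(b)=0$, the triple $(x(b),\lambda(b),b)$ is critical and nondegenerate. So $\{\phi=0\}$ is the required hypersurface.

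Now let $a$ be simple. By compactness, every critical triple over a nearby $b$ is close to $(x,\lambda,a)$. By (N1) it has support $I$, so it is the solution just found.

**A Morse chart.** Near $x$ we have $F=\max_{i\in I}g_i$. Put $\ell=\sum\lambda_ig_i$ and $u=(g_i-\ell)_{i\in I}$. Since $d\ell(x)=0$, the map $u$ is a submersion at $x$ to the hyperplane $\sum\lambda_iu_i=0$. By (N2) and the Morse lemma, we can complete it to coordinates $(u,y_+,y_-)$ centred at $x$, with $y_-\in\mathbb R^\mu$, in which
$$F=\max_i u_i+\ell(u,y),\qquad \ell(0,y)=|y_+|^2-|y_-|^2.$$
On the hyperplane, $\max_i u_i\ge\kappa|u|$ for some $\kappa>0$. Near the origin, $|\partial_u\ell|<\kappa/2$. Hence $G=F-\ell(0,y)$ increases strictly from $0$ along each ray in $u$.

Put $w=\sqrt G\,u/|u|$, with $w=0$ when $u=0$. The map $(u,y)\mapsto(w,y)$ is continuous and injective. By invariance of domain it is a topological chart, and in it
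$$F=|w|^2+|y_+|^2-|y_-|^2.$$

**The cell.** Let $B$ be a small open ball about $x$ in this chart. The metric space $M_a$ is covered by the open subsets $M_a\setminus\{x\}$ and $M_a\cap B$. The second is contractible, and their intersection is homotopy equivalent to $S^{\mu-1}$ (empty if $\mu=0$). Such a union is a homotopy pushout. So $M_a$ is obtained from $M_a\setminus\{x\}$ by attaching a $\mu$-cell.

The time-one flow of $v$ is a homotopy inverse to $U_a\hookrightarrow M_a\setminus\{x\}$. For small $\varepsilon$, the inclusions $M_{a-\varepsilon}\subset U_a$ and $M_a\subset M_{a+\varepsilon}$ are equivalences by Lemma 2.1. This proves the claim for the pair $a-\varepsilon\le a+\varepsilon$.

Finally, let $b\le c$ be within $\varepsilon$ of $a$ and on opposite sides. Since $\phi$ is monotone, $\phi(b)<0<\phi(c)$, and the increasing segments $[a-\varepsilon,b]$ and $[c,a+\varepsilon]$ miss $\Gamma$. By Lemma 2.2, $M_{a-\varepsilon}\subset M_b$ and $M_c\subset M_{a+\varepsilon}$ are equivalences. ∎

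**Lemma 2.4.** *For every $a$, the set $\{t:a+t\in\Gamma\}$ has measure zero.*

*Proof.* Build a finite family of submanifolds as follows. Start with $M$. For each member $N$ and each $i,j$, add the hypersurface
$$\{x\in N: g_i(x)=g_j(x),\ d(g_i-g_j)|_{T_xN}\ne0\}.$$
Given a critical triple $(x,\lambda,a+t)$ with support $I$, choose a member $N\ni x$ of least dimension. Then the covectors $dg_i|_{T_xN}$, $i\in I$, all agree. A convex combination of them is zero, so all are zero. Hence $t$ is a critical value of some $g_i|_N$, and Sard's theorem applies. ∎

## 3. Towers of triangulations give encodings

Let $X$ be a compact triangulable space of dimension $m$ and let $f:X\to\mathbb R^k$ be continuous. As before, $U_a=\{f\ll a\}$.

A triangulation $K'$ *subdivides* $K$ if every simplex of $K$ is a union of simplices of $K'$. No linearity is required. Each simplex of $K'$ then lies in a smallest simplex of $K$, its *carrier*.

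Call $K'$ an *$f$-subdivision* if in addition the following holds:

> For all $\tau\in K'$ and $\sigma\in K$ with $\tau\subset\sigma$, all $a\in\mathbb R^k$ and all $q\ge0$, every map $S^q\to\tau\cap U_a$ is null-homotopic in $\sigma\cap U_a$.

A *tower* for $f$ is a sequence of triangulations $K_0,\dots,K_{3m+1}$, each an $f$-subdivision of the preceding one. Call $f$ *right regular* if, for every $a$, the inclusion $X_a\subset U_{a+\varepsilon}$ is a homotopy equivalence for all small $\varepsilon>0$.

**Proposition 3.1.** *If $f$ is right regular and has a tower, then $K_{3m+1}$ encodes $f$. Moreover, each $X_a$ is a homotopy retract of a finite complex.*

*Proof.* **Step 1: carried maps.** This is the classical partial realization argument of ANR theory.

Let $Y$ be a locally finite complex of dimension at most $m$. Suppose each simplex $s$ of $Y$ is assigned a simplex $C(s)\in K_j$ meeting $U_a$, in a way that preserves inclusions. Let $C_i(s)$ be the carrier of $C(s)$ in $K_{j-i}$. We claim:

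- (a) If $j\ge m$, there is a map $r:Y\to U_a$ with $r(s)\subset C_{\dim s}(s)$ for all $s$.
- (b) If $j\ge m+1$, any two maps $Y\to U_a$ that send each $s$ into $C(s)$ are homotopic.

For (a), send each vertex $s$ into $C(s)\cap U_a$. Inductively, the boundary of a $q$-simplex $s$ maps into $C_{q-1}(s)\cap U_a$, so it can be filled in $C_q(s)\cap U_a$. For (b), the same induction fills $s\times[0,1]$ in $C_{\dim s+1}(s)\cap U_a$.

**Step 2: combinatorial neighbourhoods.** Let $V^j$ be the union of the relative interiors of the simplices of $K_j$ that meet $U_a$. Then $U_a\subset V^{j+1}\subset V^j$.

In the barycentric subdivision of $K_j$, let $B^j$ be the full subcomplex spanned by the barycentres of those simplices. Deleting the other barycentric coordinates and renormalizing gives a deformation retraction $\rho:V^j\to B^j$. It keeps each point in its open simplex of $K_j$.

A simplex $s$ of $B^j$ is a chain of simplices of $K_j$; let $C(s)$ be its largest member. For $j\ge m$, claim (a) gives a map $R_j=r\rho:V^j\to U_a$ such that
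$$x\in\sigma\in K_{j-m}\ \Longrightarrow\ R_j(x)\in\sigma.\tag{3.1}$$

Triangulate the open set $U_a$, locally finitely, so that each simplex lies in a simplex of $K_{m+1}$. By (3.1) and (b), applied with carriers in $K_{m+1}$, the restriction of $R_{2m+1}$ to $U_a$ is homotopic to the identity. So $U_a\subset V^{2m+1}$ has a left homotopy inverse.

Next let $x\in V^{3m+1}$ lie in the interior of $\sigma\in K_{2m+1}$. By (3.1), $R_{3m+1}(x)\in\sigma\cap U_a$. The straight segment in $\sigma$ from $x$ to this point lies in $V^{2m+1}$. So the inclusion $V^{3m+1}\subset V^{2m+1}$ is homotopic to a map into $U_a$.

**Step 3: closed sublevel sets.** Let $N_a$ and $N'_a$ be the unions of the interiors of the simplices of $K_{2m+1}$ and $K_{3m+1}$, respectively, that meet $X_a$. For small $\varepsilon$, a simplex meets $X_a$ exactly when it meets $U_{a+\varepsilon}$. Step 2 at $a+\varepsilon$, together with right regularity, gives:

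- (i) the inclusion $\iota_a:X_a\to N_a$ has a left homotopy inverse;
- (ii) the inclusion $N'_a\to N_a$ factors through $\iota_a$ up to homotopy.

Since $N_a$ deformation retracts to a finite complex, (i) proves the last assertion of the proposition.

**Step 4: the functor.** Define $\pi$ using $K_{3m+1}$. Suppose $\pi(a)\subset\pi(b)$, where $a$ and $b$ need not be comparable. Then $X_a\subset N'_a\subset N'_b$ and $N_a\subset N_b$.

By (ii), there is a homotopy class $\theta_{ba}:X_a\to X_b$ such that $\iota_b\theta_{ba}$ is the class of the inclusion $X_a\subset N_b$. By (i), it is unique. In particular, $\theta_{ba}$ is the class of the inclusion when $a\le b$.

If also $\pi(b)\subset\pi(c)$, let $e:N_b\to N_c$ be the inclusion. Then $\iota_c\theta_{cb}\theta_{ba}=e\,\iota_b\theta_{ba}$ is the class of the inclusion $X_a\subset N_c$. By uniqueness, $\theta_{cb}\theta_{ba}=\theta_{ca}$. It follows that $\theta_{ba}$ is invertible when $\pi(a)=\pi(b)$.

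Choose a point $a_p\in\pi^{-1}(p)$ for each $p\in P$. Put $\Theta(p)=X_{a_p}$, with structure maps $\theta$. The classes $\theta_{a_{\pi(a)},a}$ form the required natural isomorphism. ∎

## 4. Definable maps have towers

Let $X$ and $f$ be as in Theorem B. Call a map *inessential* if its domain is empty or it is homotopic to a constant. For disjoint $I,J\subset\{1,\dots,k\}$ put
$$Y^{I,J}_a=\{x\in X: f_i(x)=a_i\ (i\in I),\ f_j(x)\le a_j\ (j\in J)\}.$$
The passage from equalities to inequalities below is in the spirit of the theory of monotone cells [BGV]. We need only inessential inclusions, not contractible intersections.

**Lemma 4.1.** *For all disjoint $I,J$, every definable triangulation $K$ has a definable subdivision $K'$ such that*
$$\tau\cap Y^{I,J}_a\hookrightarrow\sigma\cap Y^{I,J}_a$$
*is inessential for all $a$ and all $\tau\in K'$, $\sigma\in K$ with $\tau\subset\sigma$.*

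*Proof.* We use induction on $|J|$, for all $I$ and $K$ at once.

**The case $J=\emptyset$.** If $I=\emptyset$, take $K'=K$. Otherwise apply Hardt triviality to $f_I|_\sigma$ for each $\sigma\in K$. This partitions $f_I(\sigma)$ into finitely many definable sets $C$, with definable homeomorphisms
$$W_{\sigma,C}:=\sigma\cap f_I^{-1}(C)\cong C\times Q_{\sigma,C}$$
over $C$. Triangulate each compact fibre $Q_{\sigma,C}$. The products $C\times\zeta$, with $\zeta$ a simplex, correspond to finitely many definable sets $D$. These cover $W_{\sigma,C}$, are closed in it, and have contractible fibres over $C$.

Choose a definable triangulation $K^*$ of $X$ in which all simplices of $K$ and all the sets $D$ are unions of open simplices. Let $K'$ be its barycentric subdivision.

Let $\tau\in K'$ lie in $\sigma$ and meet $f_I^{-1}(a_I)$. Let $C$ be the piece containing $a_I$, and put $W=W_{\sigma,C}$. There is a chain $s_0\subset\dots\subset s_n\subset\sigma$ of simplices of $K^*$ whose interiors cover $\tau$. Let $l$ be the largest index such that the interior of $s_l$ meets $W$. That interior lies in one of the sets $D$ covering $W$. Since $D$ is closed in $W$,
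$$\tau\cap W\subset s_l\cap W\subset D.$$
So the inclusion in the lemma factors through the contractible set $D\cap f_I^{-1}(a_I)$.

**From $J$ to $J\cup\{j\}$.** By induction, choose a subdivision $K'$ of $K$ that works for $(I\cup\{j\},J)$. Then choose a subdivision $K''$ of $K'$ that works for $(I,J)$. We show that $K''$, as a subdivision of $K$, works for $(I,J\cup\{j\})$.

Let $\tau''\in K''$ lie in $\sigma\in K$, and let $\tau'\subset\sigma$ be its carrier in $K'$. Put $Y=Y_a^{I,J}$. Let $Y^-$, $Y^0$ and $Y^+$ be the parts of $Y$ where $f_j\le a_j$, $f_j=a_j$ and $f_j\ge a_j$. We may assume $\tau''\cap Y^-\ne\emptyset$.

The inclusion $\tau'\cap Y^0\to\sigma\cap Y^-$ is inessential, and the compact pair $(\tau'\cap Y^+,\tau'\cap Y^0)$ is triangulable. By homotopy extension, this inclusion extends to a map $\tau'\cap Y^+\to\sigma\cap Y^-$. If $\tau'\cap Y^0$ is empty, use a constant map. Gluing with the inclusion of $\tau'\cap Y^-$ gives a continuous map $e:\tau'\cap Y\to\sigma\cap Y^-$.

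The inclusion we must treat is the composite
$$\tau''\cap Y^-\hookrightarrow\tau''\cap Y\hookrightarrow\tau'\cap Y\xrightarrow{\ e\ }\sigma\cap Y^-,$$
and its middle arrow is inessential. ∎

**Proof of Theorem B.** Take $I=\emptyset$ and $J=\{1,\dots,k\}$ in Lemma 4.1. A sphere in $U_a$ lies in $X_{a-\varepsilon}\subset U_a$ for some $\varepsilon>0$, so $K'$ is an $f$-subdivision. Iterating gives a definable tower.

For each $a$, the definable function $\max_i(f_i-a_i)$ is linear on the simplices of some triangulation. Hence $X_a$ is a deformation retract of $U_{a+\varepsilon}$ for small $\varepsilon$. So $f$ is right regular, and Proposition 3.1 applies. ∎

## 5. Generic smooth maps are definable

By Whitney's theorem, we may take $M$ to be a real analytic submanifold of a Euclidean space. Let $\mathcal D\subset\mathcal F$ be the set of maps definable in some polynomially bounded o-minimal structure. The structure may depend on the map.

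Generic o-minimality is due to Grigoriev [Gr] and, in one variable, Le Gal [LG]. We also need polynomial boundedness, so we give a short proof from the following theorem.

**Theorem (Rolin, Speissegger and Wilkie [RSW]).** *Let $1\le\beta_1\le\beta_2\le\cdots$ satisfy $\sum 1/(n\beta_n)=\infty$. Consider all smooth functions $g$ defined near a cube $[-1,1]^d$ that satisfy there, for some constant $A$,*
$$|\partial^\alpha g|\le A^{n+1}\,n!\,\beta_1\cdots\beta_n\qquad(n=|\alpha|).$$
*Their restrictions to the cubes generate a polynomially bounded o-minimal expansion of the real field.*

**Proposition 5.1.** *The set $\mathcal D$ is residual in $\mathcal F$.*

*Proof.* Choose finitely many analytic parametrizations $\varphi$, defined near $[-2,2]^m$, such that the images of $(-1,1)^m$ cover $M$. Let $\|f\|_n$ be the largest absolute value on $[-2,2]^m$ of a partial derivative of order $n$ of any $f_i\circ\varphi$.

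Let $\mathcal O_j$ be the set of $f$ for which there exist $B\ge2$ and an integer $N$ with
$$\log N\ge B^j,\qquad \|f\|_n<B^{n+1}n!\quad(0\le n\le N).$$
This set is open. It contains all analytic maps, so it is dense. We show that $\bigcap_j\mathcal O_j\subset\mathcal D$.

Let $f\in\bigcap_j\mathcal O_j$. Put $\beta_0=1$, and suppose $\beta_0\le\dots\le\beta_L$ have been chosen. Take $j$ with $2^{j-L-2}\ge\beta_L+\log(L+1)$, and take the corresponding $B$ and $N$. With $\beta=\beta_LB^{L+2}$ we get
$$\log N\ge\beta+\log(L+1).$$
Set $\beta_n=\beta$ for $L<n\le N$. Then $\sum_{L<n\le N}1/(n\beta_n)\ge1$. For these $n$ we also have
$$\beta_1\cdots\beta_n\ge B^{(L+2)(n-L)}\ge B^{n+1}>\|f\|_n/n!.$$

Repeating this gives a sequence to which the theorem applies. Its class contains all the $f_i\circ\varphi$ and the analytic components of the $\varphi$. So the graph of $f$ is definable. ∎

Applying this to $M\times T$, with $T$ a closed manifold, and using Theorem B gives a further consequence: in a residual set of smooth families $(f_t)_{t\in T}$, *every* member is encoded by a triangulation.

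## 6. From residual to open and dense

We use the following form of Baire's theorem.

> $(\ast)$ If countably many sets $\mathcal C_n$ cover a residual subset of $\mathcal F$, then $\bigcup_n\operatorname{int}\overline{\mathcal C_n}$ is open and dense.

We also use the Łojasiewicz inequality for polynomially bounded structures [DM, 4.14]. If $\Phi,\Psi\ge0$ are continuous definable functions on a compact set and $\Psi$ vanishes wherever $\Phi$ does, then $\Psi^n\le C\Phi$ for some positive integers $n,C$. In particular, continuous definable maps on compact sets are Hölder.

**Lemma 6.1.** *On an open dense subset of $\mathcal F$, every map has a tower, with a locally bounded number of simplices.*

*Proof.* By §4, each $f\in\mathcal D$ has a tower $h_j:|K_j|\to M$ in which all $h_j$ and $h_j^{-1}$ are Hölder. Record the following data:

- the abstract complexes $K_j$, with their standard realizations;
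- for each simplex of $K_j$, the subcomplex of $K_{j+1}$ with the same image;
- a common rational Hölder exponent and constant.

There are countably many possible records. By $(\ast)$, it suffices to show that the maps having a tower with a given record form a closed set.

Let $f^\nu\to f$, with such towers $h_j^\nu$. By Arzelà–Ascoli we may assume that the $h_j^\nu$ and their inverses converge uniformly. The limits $h_j$ are homeomorphisms with the same record.

It remains to check the sphere condition. Let $\tau\in K_{j+1}$ and $\sigma\in K_j$ satisfy $h_{j+1}(\tau)\subset h_j(\sigma)$. Let $\gamma:S^q\to\tau$ satisfy $fh_{j+1}\gamma\ll a$, and choose $\varepsilon>0$ with $fh_{j+1}\gamma\ll a-2\varepsilon$. Put
$$\gamma^\nu=(h_j^\nu)^{-1}h^\nu_{j+1}\gamma,\qquad\gamma^\infty=h_j^{-1}h_{j+1}\gamma,\qquad V=\{y\in\sigma:fh_j(y)\ll a\}.$$

For large $\nu$ we have $f^\nu h^\nu_{j+1}\gamma\ll a-\varepsilon$. So $\gamma^\nu$ is null-homotopic in $\{y\in\sigma:f^\nu h_j^\nu(y)\ll a-\varepsilon\}$, which lies in $V$ for large $\nu$.

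The set $V$ is open in the convex set $\sigma$ and contains the image of $\gamma^\infty$. Since $\gamma^\nu\to\gamma^\infty$ uniformly, the straight-line homotopy between them eventually lies in $V$. Hence $\gamma^\infty$ is null-homotopic in $V$. ∎

**Lemma 6.2.** *On an open dense subset of $\mathcal F$, the number of components of $L\setminus\Gamma$ is bounded, uniformly over affine subspaces $L\subset\mathbb R^k$ and locally uniformly in $f$.*

*Proof.* The continuous function
$$d_f(a)=\min_{(x,\lambda)\in M\times S}\Big(\big|\textstyle\sum_i\lambda_i\nabla f_i(x)\big|+\sum_i\max(0,f_i(x)-a_i)+\sum_i\lambda_i|f_i(x)-a_i|\Big)$$
has zero set $\Gamma$. Also $\sup|d_f-d_g|\to0$ as $g\to f$.

Let $\mathcal C_n$ be the set of $g$ such that $L\cap\{d_g>t\}$ has at most $n$ components for all $L$ and $t$. By uniform finiteness, these sets cover $\mathcal D$.

Let $f\in\overline{\mathcal C_n}$, and take $n+1$ points of $L\setminus\Gamma$. Choose $t>0$ with $d_f>2t$ at these points, and $g\in\mathcal C_n$ with $\sup|d_f-d_g|<t$. Two of the points lie in one component of $L\cap\{d_g>t\}$, which is contained in $L\setminus\Gamma$. So $L\setminus\Gamma$ has at most $n$ components. Now apply $(\ast)$. ∎

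From now on, dimension means Hausdorff dimension, and dimension $-1$ means empty. Let $S_I\subset S$ be the open face of multipliers with support $I$.

**Lemma 6.3.** *On an open dense subset of $\mathcal F$ the following hold.*

- **(G1)** *For $1\le|I|\le m+1$, the equation $\sum\lambda_i\,df_i(x)=0$ is transverse on $M\times S_I$. So its solution set $\Sigma_I$ is a manifold of dimension $|I|-1$, possibly empty.*
- **(G2)** *The degenerate critical triples form a set of dimension at most $k-2$.*
- **(G3)** *For $s=2$ and $s=k+1$, the $s$-tuples of critical triples with the same $a$ and distinct points $x_1,\dots,x_s$ form a set of dimension at most $k-s$.*

*Proof.* **The conditions hold on a residual set.** Polynomial maps of a fixed large degree realize arbitrary 2-jets at any $k+1$ distinct points. So parametric transversality, with an exhaustion by compact sets, shows that each transversality condition below is residual. This gives (G1) at once.

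For (G3), fix supports $I_1,\dots,I_s$. The variables $(x_l,\lambda^l)_l$ and $a$ range over a manifold of dimension $sm+\sum(|I_l|-1)+k$. The conditions
$$\sum_i\lambda^l_i\,df_i(x_l)=0,\qquad f_{I_l}(x_l)=a_{I_l}$$
are $sm+\sum|I_l|$ independent equations on the jets. Generically their solutions form a manifold of dimension $k-s$.

For (G2), the critical triples with support $I$ are parametrized by
$$\Sigma_I\times[0,\infty)^{k-|I|},\tag{6.1}$$
where the last coordinates are $a_j-f_j(x)$ for $j\notin I$. This is a $(k-1)$-manifold with corners, and (N1) fails only on its boundary.

Among jets with $\sum\lambda_i\,df_i=0$, those satisfying (N2) are dense. Indeed, since $|I|-1\le m$, we can first perturb the differentials to rank $|I|-1$, keeping the relation, and then perturb one Hessian. So in charts the bad pairs (multiplier, 2-jet) form a semialgebraic set of codimension at least $m+1$. Generically, then, (N2) fails on a countable union of submanifolds of $M\times S_I$ of dimension at most $|I|-2$. This gives (G2).

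**The conditions hold on an open dense set.** Identify $\mathbb R^k$ with $(-1,1)^k$ by a semialgebraic diffeomorphism, and put $\Omega=(M\times S)^s\times[-1,1]^k$. For $z\in\Omega$, let $T_f(z)$ list $z$ together with the following data at each of its $s$ points of $M$, in ambient coordinates: the projector onto the tangent space, and the values, gradients and Riemannian Hessians of the $f_i$ for the induced metric. The map $T_f$ is continuous, depends continuously on $f$ in the uniform norm, and is definable when $f\in\mathcal D$.

Each of (G1)–(G3) has the form $\dim T_f^{-1}(A)\le d$ for a fixed semialgebraic set $A$ and an integer $d\ge-1$. For (G1), $A$ describes failure of transversality and $d=-1$. Splitting $A$ into finitely many pieces, we may assume $A=A_1\setminus A_2$, with $A_1\ne\emptyset$ and $A_2$ closed and semialgebraic.

For a closed set $E$ write $\delta_E=\min(1,\operatorname{dist}(\cdot,E))$, with $\delta_\emptyset=1$. Put $\Phi_f=\delta_{A_1}\circ T_f$ and $\Psi_f=\delta_{A_2}\circ T_f$. Then $T_f^{-1}(A)=\{\Phi_f=0,\ \Psi_f>0\}$.

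For positive integers $n,C$, let $\mathcal C_{n,C}$ be the set of $f$ for which there is a compact $E\subset\Omega$ such that:

- $(\Psi_f\,\delta_E)^n\le C\,\Phi_f$ on $\Omega$;
- if $d=-1$, then $E$ is empty; if $d\ge0$, then for each $0<\rho\le1$ it is covered by at most $C\rho^{-d}$ closed balls of radius $\rho$.

For such $f$ we have $T_f^{-1}(A)\subset E$, so the dimension bound holds. The set $\mathcal C_{n,C}$ is closed, because the compact subsets of $\Omega$ form a compact space in the Hausdorff topology and both conditions pass to limits.

Finally, let $f\in\mathcal D$ satisfy the dimension bound, and let $E$ be the closure of $T_f^{-1}(A)$. It is compact, definable and of dimension at most $d$. If nonempty, it is a finite union of Lipschitz images of $(0,1)^d$, by the $C^1$ parametrization theorem [PW, Theorem 2.3]. This gives the second condition. The first follows from the Łojasiewicz inequality. So the sets $\mathcal C_{n,C}$ cover a residual set, and $(\ast)$ applies. ∎

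## 7. Proof of Theorem A and Corollary C

Let $\mathcal G$ be the intersection of the open dense sets of Lemmas 6.1, 6.2 and 6.3, and let $f\in\mathcal G$.

**Part (2).** Two distinct nondegenerate triples over the same $a$ have distinct points $x$. Indeed, given $x$ and $a$, condition (N1) determines $I$, and (N2) then determines $\lambda$. So the nonsimple points of $\Gamma$ lie in the projections of the sets in (G2) and in (G3) with $s=2$. They therefore have dimension at most $k-2$.

By (6.1) and (G2), nondegenerate triples are dense among all critical triples. By Lemma 2.3, the value $a$ of a nondegenerate triple lies on a hypersurface contained in $\Gamma$. Simple points are dense in that hypersurface, by the dimension bound. Hence they are dense in $\Gamma$. The remaining claims are Lemma 2.3.

**Part (1).** Let $G\neq0$ be an abelian group. At a simple point $a$ of index $\mu$, we have $H_\mu(M_{a+\varepsilon},M_{a-\varepsilon};G)\cong G$ for all small $\varepsilon>0$. So $a$ is homology critical. The homology critical set is closed, so density and Lemma 2.2 give
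$$\Gamma\subset\{\text{homology critical points}\}\subset\{\text{homotopy critical points}\}\subset\Gamma.$$
Lemma 6.2 with $L=\mathbb R^k$ bounds the number of components of the complement.

**Part (3).** Fix $a$. By (G3) with $s=k+1$, there are at most $k$ distinct $a$-critical points. The set $\{t:a+t\in\Gamma\}$ has measure zero by Lemma 2.4, and its complement has finitely many components by Lemma 6.2. So it is finite. Lemma 2.1 now shows that $f$ is right regular. By Lemma 6.1, $f$ has a tower, and Proposition 3.1 gives the encoding.

The local bounds are those of Lemmas 6.1 and 6.2. This proves Theorem A. ∎

For Corollary C, apply homology to the encoding. The resulting vector spaces are finite-dimensional by the last assertion of Proposition 3.1. ∎
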